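\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\bZ}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda^\bullet}
\newcommand{\add}{\textit{1~Or~3}}
\newcommand{\ext}{\textit{Extended 1~Or~3}}

\begin{document}

\title{Crossings and disorder-resistance in web cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravner and Holroyd proved that certain three-state cellular automata, driven by the additive rule \add, evolve from a long random seed into a replicator with high probability. Their theorem does not cover \ext, the rule that motivated it, and they reduced this case to a conjecture on percolation of $4$-free paths. We prove the conjecture. More generally, we show that for an empty-compliant rule, one equation between two entries of the rule table forces replication. The resulting ether has a limit law, which does not depend on the density of the seed. The equation cannot simply be omitted: we construct an empty-compliant rule for which no nonzero binary seed is a replicator. The percolation estimate is obtained by running the additive automaton backward in time.
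\end{abstract}

\subjclass[2020]{60K35, 37B15}
\keywords{Additivity, cellular automaton, ether, percolation, replicator, time reversal}
\maketitle

\section{Introduction}

A cellular automaton (CA) that grows chaotically from some finite seed might be expected to do so from most long seeds. Experiments with rules such as \textit{Exactly~1} support this expectation \cite{GG2}. Gravner and Holroyd \cite{GH} showed that it can fail. They found rules that behave in complicated ways from special seeds, but for which a long random seed produces, with high probability, a periodic pattern away from a fractal set of density zero. In this article we weaken their hypothesis enough to include the example that motivated their work, and we show that it cannot be weakened much further.

We use the framework of \cite{GH}. A configuration $\xi_t\in\{0,1,2\}^{\bZ}$ evolves by
\[
\xi_{t+1}(x)=f\bigl(\xi_t(x-2),\xi_t(x-1),\xi_t(x),\xi_t(x+1),\xi_t(x+2)\bigr).
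\]
This is a \emph{web CA} if $f(0,0,0,0,0)=0$ and $f(a,b,c,d,e)\equiv b+c+d \pmod 2$. Its \emph{first level} $\lambda_t=\xi_t \bmod 2$ then follows the additive \add\ rule
\[
\lambda_{t+1}(x)=\lambda_t(x-1)+\lambda_t(x)+\lambda_t(x+1) \bmod 2 .
\]
A \emph{seed} is an initial configuration of finite support, and it is \emph{binary} if it has no $2$s.

Write $\lb$ for \add\ started from a single $1$ at the origin. Let $\Lambda\subset\bZ^2$ be its space--time support, and let $\Lambda(r)$ consist of the points within $\ell^1$-distance $r$ of $\Lambda$. An \emph{ether} is a doubly periodic element of $\{0,2\}^{\bZ^2}$, considered up to translation. The evolution $\xi$, or its seed, is a \emph{replicator} of \emph{thickness} $r\ge1$ and ether $\eta$ if, on each bounded nearest-neighbor component of $\bZ^2\setminus\Lambda(r)$, it agrees with some translate of $\eta$.

Our hypothesis limits the ways in which the distinction between $0$ and $2$ can travel. A web rule is \emph{empty-compliant} if $f(a,b,c,d,e)$ depends on $a$ and $e$ only through their parities, and \emph{diagonal-compliant} if this is true of $a$, $c$ and $e$. We call the four words
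\[
00111,\qquad 11100,\qquad 00110,\qquad 01100
\]
\emph{crossings}. The rule \emph{forgets} a crossing if $f$ is constant on the words congruent to it modulo $2$. For an empty-compliant rule this is a single equation. For example, forgetting $00111$ means that
\begin{equation}\label{one-equation}
f(0,0,1,1,1)=f(0,2,1,1,1).
\end{equation}
A set of crossings is \emph{sealing} if it contains $00111$, or $11100$, or both $00110$ and $01100$. A rule is \emph{crossing-compliant} if it is empty-compliant and the crossings it forgets form a sealing set. Thus any empty-compliant rule that satisfies \eqref{one-equation} is crossing-compliant.

\begin{theorem}[Replication from random seeds]\label{main}
Consider a web CA that is crossing-compliant or diagonal-compliant. To each binary seed one can assign a number $R\in\{1,2,\dots\}\cup\{\infty\}$ and, if $R<\infty$, an ether $\eta$, so that the following hold with absolute constants $c,C>0$.
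\begin{enumerate}
\item[(i)] If the seed is supported in $[0,L]$ and $R<\infty$, then $\xi$ is a replicator of thickness $R+L$ and ether $\eta$. This remains true if any set of $0$s in $\xi_0$ is changed to $2$s.
\item[(ii)] There is a probability measure $\mu$, depending only on the rule and concentrated on pairs with $R<\infty$, with the following property. For a uniformly random binary seed on $[0,L]$, the law of $(R,\eta)$ is within $Ce^{-cL}$ of $\mu$ in total variation. In particular, $\P(R=\infty)\le Ce^{-cL}$.
\item[(iii)] Suppose instead that the bits of the seed on $[0,L]$ are independent, and that each equals $1$ with a probability in $[\rho,1-\rho]$. Then the law of $(R,\eta)$ is within $Ce^{-c\sqrt{\rho L}}$ of the same measure $\mu$.
\end{enumerate}
\end{theorem}

The main theorem of Gravner and Holroyd \cite[Theorem 1.1]{GH} gives replication and tightness of $R$ for uniform seeds, when the rule is diagonal-compliant or \emph{wide-compliant}. In our terms, a wide-compliant rule is an empty-compliant rule that forgets all four crossings. Theorem \ref{main} contains that result, and covers thirteen of the sixteen possible sets of forgotten crossings in place of one.

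The most important new case is \ext, whose definition is recalled in Section \ref{prelim}. The best previous result for this rule, obtained by computer enumeration, was that a uniform seed is a replicator with probability at least $0.826-o(1)$ \cite[Theorem 9.5]{GH}.

\begin{cor}[\ext]\label{extended}
For \ext, a uniformly random binary seed on $[0,L]$ is a replicator with probability at least $1-Ce^{-cL}$. The probability that it is a replicator with any given ether converges as $L\to\infty$, and these limits sum to $1$. Under $\mu$, both $R$ and the periods of $\eta$ have exponential tails.
\end{cor}

It is natural to ask whether the hypothesis on crossings is needed at all. It is, and so is empty-compliance.

\begin{theorem}[Failure of replication]\label{failure}
\leavevmode
\begin{enumerate}
\item[(i)] There is an empty-compliant web CA for which no nonzero binary seed is a replicator.
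\item[(ii)] There is a reflection-symmetric, empty-compliant web CA for which no binary seed with an odd number of $1$s is a replicator.
\item[(iii)] There is a web CA that forgets all four crossings, and for which no nonzero binary seed is a replicator.
\end{enumerate}
\end{theorem}

For reflection-symmetric empty-compliant rules, these results settle which sets of forgotten crossings guarantee replication with high probability: every nonempty set does, and the empty set does not. They also show that the $\theta$-free-compliance of \cite{GH} guarantees replication exactly when $\theta\le4$; see Section \ref{prelim}. Without symmetry, two cases remain that we have not decided. They are the mirror images $\{00110\}$ and $\{01100\}$.

We now turn to the percolation result behind Theorem \ref{main}. A \emph{path} is a sequence of space--time points whose steps are $(-1,1)$, $(0,1)$ or $(1,1)$. It is \emph{empty} if $\lambda=0$ at all of its points. The \emph{window} of a step that ends at $(x,t)$ is the word $\lambda_{t-1}(x-2)\cdots\lambda_{t-1}(x+2)$. For a set $K$ of crossings, a path is \emph{$K$-free} if it is empty and none of its steps has its window in $K$. An empty path is \emph{$4$-free} if, for each of its points $(x,t)$, at most three of the points $(x\pm1,t)$, $(x\pm1,t-1)$, $(x,t-1)$ are in state $1$.

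\begin{theorem}[Subcriticality]\label{subcritical}
Start \add\ from a uniformly random configuration on $\bZ$. There is an absolute constant $c>0$ such that, for every sealing set $K$,
\begin{equation}\label{decay}
\P\bigl(\exists\text{ a $K$-free path from $\bZ\times\{0\}$ to $(0,t)$}\bigr)<e^{-ct},\qquad t>0.
\end{equation}
The same bound holds for $4$-free paths.
\end{theorem}

The last assertion is Conjecture 5.3 of \cite{GH}. In contrast, empty paths (the case $K=\varnothing$) percolate \cite[Theorem 1.6]{GH}.

The percolation arguments of \cite{GH} explore the configuration forward in time. We explore it backward. Each row is then a uniform choice among the four predecessors of the row below it, and any finite window evolves as a Markov chain. Followed backward, a $0$ rises through a triangle of $0$s and branches at the top. This gives linear inequalities for the expected lengths of backward paths, and the conjecture follows from the simplest of them. When only one crossing is forbidden, the branching comparison is supercritical, and we must also take into account that neighboring branches often merge.

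We close with some background. \ext\ was introduced by Gravner and Griffeath \cite{GG1} to describe the two outermost layers of the planar solidification rule \textit{Box~13}. Gravner, Gliner and Pelfrey \cite{GGP} introduced the notion of a replicator, proved that this rule also admits more complicated behavior, and gave empirical evidence that long random seeds replicate. Our passage from percolation to replication, through links and blockers, follows \cite{GH}. We give it in full because we need a quantitative version. We also use three classical tools: counting of predecessors as in Hedlund \cite{Hed}, the second-order union bound of Hunter \cite{Hun} and Worsley \cite{Wor}, and a submultiplicativity argument in the style of Hammersley \cite{Ham}.

Section \ref{prelim} relates compliance to paths and defines our examples. Section \ref{single} collects facts about $\lb$. Time reversal is set up in Section \ref{reversal} and used in Section \ref{percolation} to prove Theorem \ref{subcritical}. Section \ref{seeds} transfers this estimate to seeds, and Section \ref{replication} deduces Theorem \ref{main} and Corollary \ref{extended}. Theorem \ref{failure} is proved in Section \ref{counter}.

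\section{Definitions, examples and preliminary results}\label{prelim}

\subsection{Conventions}

We write $\xi(x,t)=\xi_t(x)$, and similarly for $\lambda$. Time runs downward, so that earlier rows lie above later ones. Intervals are intervals of integers, and sums of first-level states are taken modulo $2$. Bits are \emph{uniformly random} if they are independent and fair. Words such as $\eps0\eps'$ are formed by concatenation, and $\bar\eps=1-\eps$.

\subsection{Compliance}

Fix a rule as in Theorem \ref{main}. If it is crossing-compliant, call a path \emph{admissible} if it is $K$-free, where $K$ is the set of forgotten crossings. Otherwise, call a path admissible if it is empty and has no vertical step. The following is a version of \cite[Lemmas 2.1 and 2.3]{GH}.

\begin{lemma}[Compliance]\label{compliance}
Let $\xi$ and $\xi'$ be two evolutions whose first levels agree on $[x-h-1,x+h+1]$ at time $s$. If $\xi(x,s+h)\ne\xi'(x,s+h)$, then each of the two first levels contains an admissible path from time $s$ to $(x,s+h)$.
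\end{lemma}

\begin{proof}
For $0\le j\le h$, the first levels agree on $[x-j-1,x+j+1]$ at time $s+h-j$. Suppose that $\xi$ and $\xi'$ differ at $(y,s+h-j)$, where $|y-x|\le j<h$. The five states above this point have the same parities in both evolutions, and these parities do not form a forgotten crossing. By empty-compliance, the evolutions differ at one of the three middle points. For a diagonal-compliant rule, they differ at one of the outer two of these three. The first level is $0$ at every such point of disagreement, so we may build the path backward from $(x,s+h)$.
\end{proof}

Given $(a,b,c,d,e)$, let $\ell=a+b+c \bmod 2$ and $r=c+d+e\bmod 2$ be the new first-level states of the two neighbors. In \cite{GH}, an empty-compliant rule is called \emph{$\theta$-free-compliant} if $f$ depends only on the parities of its arguments whenever at least $\theta$ of $\ell,b,c,d,r$ equal $1$. For the words $00111$ and $11100$ this count is $4$. Hence every $4$-free path is $\{00111,11100\}$-free, and for $\theta\le4$ every $\theta$-free-compliant rule is crossing-compliant. For $\theta\ge5$ the condition adds nothing to empty-compliance, and Theorem \ref{failure}(i) applies.

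\subsection{Examples of rules}

In every web rule, $f=1$ exactly when $b+c+d$ is odd. It is therefore enough to specify $f$ when $b+c+d$ is even, that is, when none or exactly two of $b,c,d$ equal $1$.

In \ext, $f=2$ if one or three of $\ell,b,c,d,r$ are nonzero, and $f=0$ otherwise. This rule is empty-compliant, and both sides of \eqref{one-equation} are $0$. In the absence of $1$s, its $2$s follow the \add\ rule.

The next three rules are the examples for Theorem \ref{failure}.

To define \textit{Tagged Or}, give each point with $\lambda(x,t)=0$ the \emph{tag}
\begin{equation}\label{tag}
\kappa(x,t)=\ind[\xi(x,t)=2]+\lambda(x+1,t) \bmod 2,
\end{equation}
and require that
\[
\kappa(x,t+1)=\max\{\kappa(y,t):|y-x|\le1,\ \lambda(y,t)=0\}\qquad\text{whenever }\lambda(x,t+1)=0.
\]
The maximum is over a nonempty set. These equations determine $\xi_{t+1}(x)$ from $\xi_t(x-1)$, $\xi_t(x)$, $\xi_t(x+1)$ and $\lambda_t(x+2)$, and they preserve the zero configuration. So they define an empty-compliant web rule.

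In \textit{Flip}, $f=c$ if none of $b,c,d$ is $1$, and $f=2-z$ if two of them are $1$ and the third is $z$. This rule is symmetric and has range $1$, so it is empty-compliant.

In \textit{Rim}, $f=2$ if none of $b,c,d$ is $1$ and $(a,b,c,d,e)\ne(0,0,0,0,0)$, and $f=0$ otherwise. This rule forgets all four crossings.

\section{Voids of the additive web}\label{single}

A \emph{predecessor} of a binary word is a word, longer by two letters, that one step of \add\ maps to it. Predecessors of configurations on $\bZ$ are defined in the same way. Two adjacent letters of a predecessor may be prescribed arbitrarily, and they determine the rest. Hence every nonempty word, and every configuration, has exactly four predecessors. Those of a word of $0$s are a word of $0$s and three subwords of $(110)^\infty$.

Suppose that $[a,b]$ is a maximal interval of $0$s of $\lambda_t$, and that $\lambda_{t-1}$ does not vanish identically on $[a-1,b+1]$. The triangle
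\[
\bigcup_{h\ge0}\,[a+h,b-h]\times\{t+h\}
\]
is then a \emph{void}, with \emph{top row} $[a,b]\times\{t\}$ and \emph{width} $b-a+1$. Each of its rows is a maximal interval of $0$s, and the word on $[a-1,b+1]\times\{t-1\}$ is a subword of $(110)^\infty$. Every $0$ of $\lb$ in the cone $\{|x|\le t\}$ lies in exactly one void.

Throughout, $N$ denotes a power of $2$. Let $\chi_N(x)=\ind[x\equiv\pm N \bmod 3N]$. We quote the following from \cite[Lemmas 3.1, 3.2, 3.5, 4.1 and Proposition 3.6]{GH}.

\begin{lemma}[Structure of the web]\label{web}
\leavevmode
\begin{enumerate}
\item[(i)] For any seed, $\lambda_t(x)=\sum_y\lambda_0(y)\lb_t(x-y)$. Also, $\lb_t(0)=\lb_t(\pm t)=1$.
\item[(ii)] The row $\lb_{kN}$ vanishes off $N\bZ$, and $\lb_{kN}(Nx)=\lb_k(x)$.
\item[(iii)] If $[a,b]\times\{t\}$ is the top row of a void of $\lb$ of width at least $2N-1$, then $\lb_{t-N}$ agrees on $[a-N,b+N]$ with a translate of $\chi_N$.
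\end{enumerate}
\end{lemma}

In particular, for any initial configuration,
\begin{equation}\label{jump}
\lambda_{t+N}(x)=\lambda_t(x-N)+\lambda_t(x)+\lambda_t(x+N).
\end{equation}

\begin{lemma}[Components]\label{components}
Let $r\ge1$. A component of $\bZ^2\setminus\Lambda(r)$ is bounded if and only if it meets a void of $\lb$, and it is then contained in that void. If $(x,t+h)\notin\Lambda(r)$ lies in the void with top row $[a,b]\times\{t\}$, then
\begin{equation}\label{deep}
a+h+r\le x\le b-h-r\qquad\text{and}\qquad h\ge r-1.
\end{equation}
\end{lemma}

\begin{proof}
A point $(x,t)$ with $t<|x|$ is at distance $|x|-t$ from $\Lambda$. If it is outside $\Lambda(r)$, then so is the vertical ray above it, and its component is unbounded. Now consider two adjacent points outside $\Lambda(r)$, one of which is in a void. If they are horizontally adjacent, they lie in the same row of this void. If they are vertically adjacent, the lower one has three $0$s above it, so they lie in consecutive rows of this void. This proves the first assertion. For \eqref{deep}, note that $\Lambda$ contains $(a+h-1,t+h)$, $(b-h+1,t+h)$, and a point $(y,t-1)$ with $|y-x|\le1$.
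\end{proof}

\section{Time reversal and randomness}\label{reversal}

Since every word has four predecessors, the uniform measure on $\{0,1\}^\bZ$ is invariant for \add. In this section and the next, $(\lambda_t)_{t\in\bZ}$ is the corresponding stationary process.

\begin{lemma}[Random predecessors]\label{markov}
Condition on $(\lambda_s)_{s\ge t}$, and let $w$ be the word on $[x,y]\times\{t\}$. Then the word on $[x-1,y+1]\times\{t-1\}$ is uniformly distributed among the four predecessors of $w$. Consequently, the conditional law of $\lambda$ on the backward cone $\bigcup_{j\ge0}[x-j,y+j]\times\{t-j\}$ depends only on $w$, up to translation.
\end{lemma}

\begin{proof}
Add to $\lambda_{t-1}$ an independent, uniformly chosen predecessor of the zero configuration. This changes neither the law of $\lambda_{t-1}$ nor the value of $\lambda_t$. So, given $\lambda_t$, which determines the later rows, $\lambda_{t-1}$ is uniform among its four predecessors. These restrict to the four predecessors of $w$. The last assertion follows by iteration.
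\end{proof}

The \emph{type} of a point $(x,t)$ in state $0$ is the word on $[x-1,x+1]\times\{t\}$. We next follow such a point up to the first row in which it has $1$s among its ancestors.

\begin{lemma}[Leaving a void]\label{leaving}
Condition on $\lambda_0$, and suppose that the origin has type $\eps0\eps'$. Let $n\ge0$ be least such that $\lambda_{-n-1}$ does not vanish identically on $J=[-n-1,n+1]$. Then the word on $J\times\{-n-1\}$ is one of three subwords of $(110)^\infty$. Each value of $n$, together with each of the three words, has probability $4^{-n-1}$. The $0$s of this word have type $101$, with the following exceptions.
\begin{enumerate}
\item[(i)] If $\eps=1$, a $0$ at the left endpoint of $J$ has type $001$. The step from it to $(-n,-n)$ has window $00111$ if $n=0$ and $\eps'=1$, and window $00110$ otherwise.
\item[(ii)] If $\eps'=1$, a $0$ at the right endpoint of $J$ has type $100$. The step from it to $(n,-n)$ has window $11100$ if $n=0$ and $\eps=1$, and window $01100$ otherwise.
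\end{enumerate}
\end{lemma}

\begin{proof}
One predecessor of $\eps0^{2j+1}\eps'$ is $\eps0^{2j+3}\eps'$. In the other three, the middle $2j+3$ letters form a subword of $(110)^\infty$. Lemma \ref{markov} gives the probabilities, and shows that the word on $J\times\{-n\}$ is $\eps0^{2n+1}\eps'$. If the word on $J\times\{-n-1\}$ begins with $011$, then the letter before these three is $\bar\eps$, and the letter after them is $\lambda_{-n}(-n+1)$. The latter is $\eps'$ if $n=0$, and $0$ otherwise. This proves (i), and (ii) is its mirror image.
\end{proof}

\section{Subcritical percolation}\label{percolation}

\subsection{A recursion for depths}

Fix a set $K$ of crossings. For a point $z$ in state $0$, let the \emph{depth} $\tau(z)$ be the supremum of the numbers of steps of $K$-free paths that end at $z$. The windows of these steps lie in the backward cone of $z$ and its two horizontal neighbors. By Lemma \ref{markov}, the law of $\tau(z)$, given the row of $z$ and all later rows, depends only on the type of $z$.

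Fix also a positive integer $M$, and let $\sigma(z)=\min(\tau(z),M)$. Denote by
\[
\alpha,\quad\beta,\quad\gamma,\quad\omega
\]
the conditional expectations of $\sigma(z)$ for the types $101$, $100$, $001$, $000$, respectively. For a word $w$ whose second and penultimate letters are $0$, let $m(w)$ be the conditional expectation of $\min(\sigma(z),\sigma(z'))$, where $z$ and $z'$ are the positions of these two letters in an occurrence of $w$. This is well defined for the same reason. All of these quantities lie in $[0,M]$. We write $X\lesssim Y$ if $X-Y$ is bounded above by a constant that does not depend on $M$.

In the setting of Lemma \ref{leaving}, list the $0$s in $J\times\{-n-1\}$ from left to right. Discard an endpoint of $J$ if the window given for it in (i) or (ii) belongs to $K$. Let $z_1,\dots,z_k$ be the points that remain; consecutive ones are at distance $3$. Any $K$-free path to the origin with more than $n$ steps passes through some $z_i$. For nonnegative numbers $s_i$, induction on $k$ gives
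\[
\max_i s_i\le\sum_i s_i-\sum_{i<k}\min(s_i,s_{i+1}),
\]
where an empty maximum is $0$. Therefore
\begin{equation}\label{recursion}
\sigma(0,0)\le n+1+\sum_{i=1}^k\sigma(z_i)-\sum_{i=1}^{k-1}\min\bigl(\sigma(z_i),\sigma(z_{i+1})\bigr).
\end{equation}

We take expectations in \eqref{recursion} by first conditioning on the rows at times $\ge -n-1$. The term $n+1$ has mean $4/3$. Each site of $J$ is a $0$ in exactly one of the three possible words. So, before any point is discarded, the expected numbers of $0$s and of pairs of consecutive $0$s are as follows.
\begin{equation}\label{weights}
\begin{aligned}
&\text{$0$s in the interior of $J$:} &&\textstyle\sum_{n\ge0}(2n+1)4^{-n-1}=\frac59,\\
&\text{$0$s at a given endpoint:} &&\textstyle\frac14\text{ from $n=0$, and }\frac1{12}\text{ from $n\ge1$},\\
&\text{all pairs:} &&\textstyle\sum_{n\ge1}2n\,4^{-n-1}=\frac29,\\
&\text{pairs containing a given endpoint:} &&\textstyle\sum_{n\ge1}4^{-n-1}=\frac1{12},\\
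&\text{pairs in the interior of $J$:} &&\textstyle\frac29-\frac2{12}=\frac1{18}.
\end{aligned}
\end{equation}
Dropping the last sum in \eqref{recursion}, we obtain for every $K$ that
\[
\beta\lesssim\tfrac89\alpha+\tfrac13\gamma,\qquad
\gamma\lesssim\tfrac89\alpha+\tfrac13\beta,\qquad
\omega\lesssim\tfrac{11}9\alpha,
\]
and hence
\begin{equation}\label{others}
\beta+\gamma\lesssim\tfrac83\alpha .
\end{equation}

\begin{lemma}[Finite mean depth]\label{finite-mean}
If $\alpha\lesssim0$, then \eqref{decay} holds for $K$.
\end{lemma}

\begin{proof}
By the preceding bounds, $\alpha,\beta,\gamma,\omega$ are all bounded uniformly in $M$. So $\tau$ has finite mean for each type. Let $p_t$ be the maximum, over the four types, of the conditional probability that $\tau\ge t$. This sequence is nonincreasing and summable, so $tp_t\to0$. Choose $t_0\ge1$ with $(2t_0+1)p_{t_0}\le1/2$.

If $\tau(0,0)\ge t_0+s$, then $\tau(0,0)\ge t_0$, and some $0$ in $[-t_0,t_0]\times\{-t_0\}$ has depth at least $s$. The first of these events is determined by the rows at times $\ge-t_0$. Hence
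\[
p_{t_0+s}\le(2t_0+1)\,p_{t_0}\,p_s\le p_s/2 .
\]
By stationarity, the probability in \eqref{decay} is at most $p_t/2\le2^{-1-\lfloor t/t_0\rfloor}<2^{-t/t_0}$.
\end{proof}

\subsection{$4$-free paths}

The conjecture of Gravner and Holroyd does not require the last sum in \eqref{recursion}.

\begin{proof}[Proof of Theorem \ref{subcritical}, case of $4$-free paths]
As noted in Section \ref{prelim}, it suffices to consider $K=\{00111,11100\}$. If the origin has type $101$, both endpoints of $J$ are discarded when $n=0$. By \eqref{weights} and \eqref{others},
\[
\alpha\lesssim\tfrac59\alpha+\tfrac1{12}(\beta+\gamma)\lesssim\tfrac79\alpha .
\]
Thus $\alpha\lesssim0$, and Lemma \ref{finite-mean} applies.
\end{proof}

\subsection{Common ancestors}

For $K=\{00111\}$, the same calculation gives only $\alpha\lesssim\frac{10}9\alpha$. To do better we need lower bounds on $m$.

\begin{lemma}[Merging]\label{merging}
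Let $\eps,\eps'\in\{0,1\}$.
\begin{enumerate}
\item[(i)] For any $K$, if neither $\eps1100$ nor $0011\eps'$ is in $K$, then $m(\eps0110\eps')\ge\alpha/8$.
\item[(ii)] If $K=\{00111\}$, then
\[
m(\eps0110\eps')\ge\frac\beta6+\frac\gamma{16}+\frac\alpha8\,\ind[\eps'=0].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $y$ a \emph{parent} of $z$ if the single step from $y$ to $z$ is a $K$-free path. In this case $\sigma(z)\ge\sigma(y)$. We use the following table of predecessors, each of which has probability $1/4$ by Lemma \ref{markov}.
\[
\begin{array}{c|cccc}
\text{word}&\multicolumn{4}{c}{\text{predecessors}}\\ \hline
1001&111010&010111&100001&001100\\
\eps010\eps'&\eps11000\eps'&\eps00011\eps'&\bar\eps10101\bar\eps'&\bar\eps01110\bar\eps'\\
\eps0110\eps'&\eps110011\eps'&\bar\eps101000\eps'&\eps000101\bar\eps'&\bar\eps011110\bar\eps'
\end{array}
\]
Number the letters of a predecessor from $1$. In the three lines of the table, the points $z$ and $z'$ lie below letters $3$ and $4$, letters $3$ and $5$, and letters $3$ and $6$, respectively. A step whose window has middle letters $000$ or $101$ is never forbidden.

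Consider the word $1001$. In its first predecessor, letter $4$ is a common parent of $z$ and $z'$, through the windows $11101$ and $11010$. In the second, letter $3$ is a common parent, through the windows $01011$ and $10111$. Both parents have type $101$, so
\[
m(1001)\ge\alpha/2 .
\]

Next consider $\eps0110\eps'$. In its first predecessor, $z$ and $z'$ have letters $4$ and $5$ as parents, provided that the windows $\eps1100$ and $0011\eps'$ are not in $K$. These letters are the two $0$s of a word $1001$. In the second predecessor, letters $3$ and $5$ are parents, and letters $2$--$6$ read $10100$. In the third, letters $4$ and $6$ are parents, and letters $3$--$7$ read $00101$. Hence
\begin{equation}\label{distance3}
m(\eps0110\eps')\ge\frac\alpha8\,\ind[\eps1100,\,0011\eps'\notin K]+\frac{m(10100)+m(00101)}4 .
\end{equation}
This proves (i).

Finally, let $K=\{00111\}$ and consider $\eps010\eps'$. In its first predecessor, letter $4$ is a common parent of type $100$, since $\eps1100\notin K$. In the second, letter $4$ is a common parent of type $001$, provided that $0011\eps'\notin K$, that is, $\eps'=0$. In the third, letters $3$ and $5$ are parents, and letters $2$--$6$ read $10101$. Hence
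\[
m(\eps010\eps')\ge\tfrac14\beta+\tfrac14\gamma\,\ind[\eps'=0]+\tfrac14m(10101).
\]
The choice $\eps=\eps'=1$ gives $m(10101)\ge\beta/3$. It follows that $m(00101)\ge\beta/3$ and $m(10100)\ge\beta/3+\gamma/4$. Substitution into \eqref{distance3} proves (ii).
\end{proof}

\subsection{Sealing sets}

\begin{proof}[Proof of Theorem \ref{subcritical}, general case]
Enlarging $K$ only removes paths. By reflection symmetry, it is therefore enough to show that $\alpha\lesssim0$ for $K=\{00110,01100\}$ and for $K=\{00111\}$.

Let $K=\{00110,01100\}$. If the origin has type $100$, the left endpoint of $J$ is always discarded, so $\beta\lesssim\frac89\alpha$. Likewise $\gamma\lesssim\frac89\alpha$. If the origin has type $101$, the endpoints are retained only when $n=0$. Each interior pair lies in a word $101101$, to which Lemma \ref{merging}(i) applies. So
\[
\alpha\lesssim\tfrac59\alpha+\tfrac14(\beta+\gamma)-\tfrac1{18}\cdot\tfrac18\alpha\lesssim\bigl(1-\tfrac1{144}\bigr)\alpha ,
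\]
as required.

Now let $K=\{00111\}$. The only point ever discarded is the left endpoint of $J$, when the origin has type $101$ and $n=0$. There are no pairs when $n=0$, so all pairs are retained. By \eqref{weights} and Lemma \ref{merging}(ii), the last sum in \eqref{recursion} has mean at least
\[
\tfrac29\bigl(\tfrac16\beta+\tfrac1{16}\gamma\bigr)=\tfrac1{27}\beta+\tfrac1{72}\gamma
\]
for every type of the origin. For type $101$, a pair that contains the right endpoint lies in a word $101100$, which adds $\frac1{12}\cdot\frac18\alpha$ to this bound. Therefore
\begin{align*}
\alpha&\lesssim\tfrac59\alpha+\tfrac13\beta+\tfrac1{12}\gamma-\tfrac1{27}\beta-\tfrac1{72}\gamma-\tfrac1{96}\alpha,\\
\beta&\lesssim\tfrac89\alpha+\tfrac13\gamma-\tfrac1{27}\beta-\tfrac1{72}\gamma,\\
\gamma&\lesssim\tfrac89\alpha+\tfrac13\beta-\tfrac1{27}\beta-\tfrac1{72}\gamma.
\end{align*}
Equivalently,
\[
\tfrac{131}{288}\alpha\lesssim\tfrac8{27}\beta+\tfrac5{72}\gamma,\qquad
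\tfrac{28}{27}\beta-\tfrac{23}{72}\gamma\lesssim\tfrac89\alpha,\qquad
\tfrac{73}{72}\gamma-\tfrac8{27}\beta\lesssim\tfrac89\alpha .
\]
Multiply the second inequality by $52/155$ and the third by $27/155$, and add. This gives
\[
\tfrac8{27}\beta+\tfrac5{72}\gamma\lesssim\tfrac{632}{1395}\alpha .
\]
Since $\frac{131}{288}-\frac{632}{1395}=\frac9{4960}>0$, the first inequality now yields $\alpha\lesssim0$.
\end{proof}

\section{Links of random seeds}\label{seeds}

Given a binary seed $\lambda_0$, define its \emph{residues} $s_N$ and its \emph{link} $A_N$ by
\[
s_N(x)=\sum_{y\equiv x\ (\mathrm{mod}\ 3N)}\lambda_0(y),\qquad
A_N(x)=s_N(x-N)+s_N(x+N).
\]
Both are $3N$-periodic configurations on $\bZ$. Note that $s_N$ determines $s_{N'}$ for every power of two $N'\le N$. By \eqref{jump}, the \add\ CA started from $A_N$ vanishes identically at time $N$.

\begin{lemma}[Links above voids]\label{link}
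Suppose that $\lambda_0$ is supported in $[0,L]$. If $[a,b]\times\{t\}$ is the top row of a void of $\lb$ of width at least $2N-1$, then $\lambda_{t-N}$ agrees on $[a-N+L,b+N]$ with a translate of $A_N$.
\end{lemma}

\begin{proof}
We have $A_N(x)=\sum_y\lambda_0(y)\chi_N(x-y)$. Apply parts (i) and (iii) of Lemma \ref{web}.
\end{proof}

Fix a rule as in Theorem \ref{main}. For $N\ge4$, call $A_N$ a \emph{blocker} if the \add\ CA started from $A_N$ has no admissible path from time $0$ to time $N-2$.

\begin{lemma}[Blockers]\label{blocker}
If $s_N(0),\dots,s_N(3N-1)$ are uniformly random, then $A_N$ fails to be a blocker with probability at most $\delta_N:=3Ne^{-c(N-2)}$, where $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
On each residue class modulo $N$, the link takes the three pairwise sums of three uniformly random bits, and different classes use different bits. Any two of the three sums are uniformly random. An interval of length $2N$ contains two sites of each class, so $A_N$ is uniformly random on every such interval.

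The existence of an admissible path from time $0$ to $(x,N-2)$ depends only on the initial states in $[x-N+1,x+N-1]$. Its probability is therefore the same as for a uniformly random configuration on $\bZ$. For a crossing-compliant rule it is less than $e^{-c(N-2)}$, by Theorem \ref{subcritical}. For a diagonal-compliant rule we use \cite[Theorem 1.5]{GH}, which states that \eqref{decay} holds for empty paths with no vertical step. By periodicity, a union bound over $3N$ values of $x$ suffices.
\end{proof}

\section{Replication and the law of the ether}\label{replication}

\begin{proof}[Proof of Theorem \ref{main}]
Given a binary seed, let $N$ be the least power of $2$, with $N\ge4$, for which $A_N$ is a blocker. If there is none, set $R=\infty$. Otherwise, let $\zeta$ be the web CA started from the binary configuration $A_N$. From time $N$ on, $\zeta$ has no $1$s. Its rows are $3N$-periodic, so it is eventually periodic in time. Let $T\ge0$ be least such that $(\zeta_t)_{t\ge N+T}$ is periodic in $t$. Let $\eta$ be the ether that agrees with $\zeta$ at these times, and put $R=N+T+1$.

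(i) Let $r=R+L$, and let $\xi_0$ be any configuration whose first level is the given seed. By Lemma \ref{components}, each bounded component of $\bZ^2\setminus\Lambda(r)$ lies in a void of $\lb$. Let $[a,b]\times\{t\}$ be its top row. By \eqref{deep}, its width is at least $2r+1>2N$. So Lemma \ref{link} gives an integer $j$, depending only on the void, such that
\[
\lambda_{t-N}(y)=A_N(y-j)\qquad\text{for all }y\in[a-N+L,b+N].
\]
Let $(x,t+h)$ be a point of the component. By \eqref{deep},
\[
[x-h-N-1,\,x+h+N+1]\subseteq[a-N+L,\,b+N].
\]
Compare $\xi$, from time $t-N$ on, with $\zeta$ translated by $(j,t-N)$. Since $A_N$ is a blocker, the first level of $\zeta$ has no admissible path of $N+h$ steps from time $0$. Lemma \ref{compliance} therefore gives
\[
\xi(x,t+h)=\zeta(x-j,N+h).
\]
As $h\ge r-1\ge T$, the configuration on the component is a translate of $\eta$.

(ii) If $s_{2N}$ is uniformly random on a period, then so is the configuration $s_N$ that it determines. Hence there is a consistent sequence $(s_N^*)$, indexed by the powers of $2$, in which every term is uniformly random on a period. The construction above uses the seed only through its residues. Applied to $(s_N^*)$, it produces $N^*$, $R^*$ and $\eta^*$. By Lemma \ref{blocker},
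\begin{equation}\label{tail}
\P(N^*>N)\le\delta_N ,
\end{equation}
so $R^*<\infty$ almost surely. Let $\mu$ be the law of $(R^*,\eta^*)$.

Now take a random seed and any power of two $N\ge4$. If $s_N=s_N^*$ and $N^*\le N$, then $(R,\eta)=(R^*,\eta^*)$. Coupling $s_N$ with $s_N^*$ optimally, we get
\begin{equation}\label{tv}
d_{\mathrm{TV}}\bigl(\mathrm{law}(R,\eta),\mu\bigr)\le\delta_N+d_{\mathrm{TV}}\bigl(\mathrm{law}(s_N),\mathrm{law}(s_N^*)\bigr).
\end{equation}
For a uniformly random seed on $[0,L]$, the last term is $0$ when $3N\le L+1$. Take the largest such $N$. Small values of $L$ are covered by the choice of $C$.

(iii) The $3N$ residues are independent, and each is a sum modulo $2$ of at least $q=\lfloor(L+1)/(3N)\rfloor$ bits of the seed. So each equals $1$ with probability within $\frac12(1-2\rho)^q$ of $\frac12$. The last term in \eqref{tv} is thus at most
\[
\tfrac{3N}2(1-2\rho)^q\le\tfrac{3N}2\exp\Bigl(1-\frac{2\rho L}{3N}\Bigr).
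\]
We may assume that $\rho L\ge16$. Take $N$ to be the largest power of $2$ not exceeding $\sqrt{\rho L}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extended}]
The rule is crossing-compliant. A replicator has only one ether, since the voids of $\lb$ contain arbitrarily large squares. So the first two assertions follow from Theorem \ref{main}.

From time $N$ on, the $2$s of $\zeta$ follow \add, starting from a $3N$-periodic row. By \eqref{jump}, $\zeta_{2N}$ is $N$-periodic. By \eqref{jump} again, $\zeta_{3N}=\zeta_{2N}$. Thus $R\le2N+1$, and both periods of $\eta$ divide $N$. Now apply \eqref{tail}.
\end{proof}

\section{Rules without replication}\label{counter}

In each of our three examples, we find large regions of $0$s and large regions of $2$s.

\begin{lemma}[Two phases]\label{two-phases}
Suppose that for every $k$ there are two $k\times k$ squares, each contained in a void of $\lb$, such that $\xi\equiv0$ on one and $\xi\equiv2$ on the other. Then $\xi$ is not a replicator.
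\end{lemma}

\begin{proof}
Suppose that $\xi$ is a replicator of thickness $r$ and ether $\eta$. Remove a border of width $r$ from each square. By Lemma \ref{components}, what remains of each lies in a bounded component of $\bZ^2\setminus\Lambda(r)$. For large $k$, each contains a full period of $\eta$ in both directions. So $\eta\equiv0$ and $\eta\equiv2$, which is impossible.
\end{proof}

The hypothesis of this lemma is unaffected by translating the seed. We may therefore assume that the leftmost $1$ of the seed is at $0$ and the rightmost is at $L$. By Lemma \ref{web}, when $N>L$ the row $\lambda_{kN}$ consists of copies of the seed, translated by $Nx$ for those $x$ with $\lb_k(x)=1$.

The first example uses the fact that an empty path cannot stay near the edge of the light cone for long. A related statement is \cite[Lemma 6.4]{GH}.

\begin{lemma}[Paths near the edge]\label{edge}
An empty path contained in $\{(x,t):0\le x+t\le m\}$ has at most $m(m+1)/2$ points.
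\end{lemma}

\begin{proof}
Let $d_j(t)=\lambda(j-t,t)$, so that $d_0\equiv1$ and $d_j\equiv0$ for $j<0$. With $\Delta g(t)=g(t+1)+g(t) \bmod 2$, the \add\ rule reads $\Delta d_j=d_{j-1}+d_{j-2}$. Iterating gives $\Delta^jd_j=d_0\equiv1$ for $j\ge0$. So $d_j$ cannot vanish at $j+1$ consecutive times. The quantity $x+t$ is nondecreasing along a path, and hence an empty path has at most $j$ points with $x+t=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}(i)]
Consider \textit{Tagged Or}. A point $z$ with $\lambda(z)=0$ is the endpoint of at least one empty path from time $0$. It has tag $1$ exactly when some such path starts at a point with tag $1$. For a binary seed, \eqref{tag} gives $\kappa(y,0)=\lambda_0(y+1)$. So the point $(-1,0)$ has tag $1$, and therefore so does the whole diagonal $x+t=-1$. The points $(y,0)$ with $y>L$ have tag $0$.

Fix a power of two $N>L+1$ and a multiple $t$ of $N$ with $t\ge N(N+1)/2$. Consider the inverted triangles with top rows
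\[
[-t+L+1,\,-t+N-1]\times\{t\}\qquad\text{and}\qquad[t-N+L+1,\,t-1]\times\{t\}.
\]
Both $\lambda$ and $\lb$ vanish on them, and each lies in a void of $\lb$.

Every point $(x,s)$ of the left triangle has $0<x+s<N$. By Lemma \ref{edge}, an empty path from time $0$ to this point starts to the left of the origin. It avoids the diagonal $x+s=0$, on which $\lambda\equiv1$, and $x+s$ increases by at most $2$ at each step. So it visits the diagonal $x+s=-1$. Thus $\kappa\equiv1$ on the left triangle.

Every point $(x,s)$ of the right triangle has $0<L+s-x<N$. By the mirror image of Lemma \ref{edge}, every empty path from time $0$ to this point starts to the right of $L$. Thus $\kappa\equiv0$ on the right triangle.

Except possibly on the right edges of the triangles, we have $\xi=2\kappa$. Let $N\to\infty$ and apply Lemma \ref{two-phases}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}(ii)]
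Consider \textit{Flip}. Let $H(x,t)=\sum_{y<x}\lambda_t(y) \bmod 2$. Summing the \add\ rule gives
\begin{equation}\label{height}
H(x,t+1)=H(x-1,t)+\lambda_t(x).
\end{equation}
Give each point with $\lambda=0$ the \emph{color} $\ind[\xi=2]+H \bmod 2$. If $\lambda(x,t+1)=0$, then the word on $[x-1,x+1]\times\{t\}$ is $000$, $011$, $101$ or $110$. Define the \emph{source} of $(x,t+1)$ to be $(x,t)$ in the first case, and the position of the unique $0$ in the others. By \eqref{height}, the value of $H$ at a point equals its value at the source in the first case, and differs from it in the other three. By the definition of the rule, the same is true of $\ind[\xi=2]$. So each point has the color of its source.

The source map weakly preserves the left-to-right order. Indeed, a violation would require $(x,t+1)$ to have source $(x+1,t)$, which forces $\lambda_t(x)=1$, and $(x+1,t+1)$ to have source $(x,t)$, which forces $\lambda_t(x)=0$. Hence the number of color changes along a row cannot increase with time. Let $D<\infty$ be this number at time $0$.

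Choose $k$ such that $\lb_k$ has at least $2D+3$ ones. This is possible because $[1,2^j-1]\times\{2^j\}$ is the top row of a void for each $j\ge1$, and so the row above it contains a long subword of $(110)^\infty$. For large $N$, the row $\lambda_{kN}$ has at least $2D+2$ gaps between consecutive copies of the seed. Each gap has length at least $N-L-1$ and lies in a void of $\lb$. Some two consecutive gaps have a single color throughout. The seed has an odd number of $1$s, so $H$ takes opposite values on these gaps. Thus $\xi\equiv0$ on one and $\xi\equiv2$ on the other. The rule preserves these states in the inverted triangles below the gaps, and Lemma \ref{two-phases} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}(iii)]
Consider \textit{Rim}, and let $W$ be a void of $\lambda$ with top row $[a,b]\times\{s\}$. Each point of this row has two $1$s among the three points above it, so $\xi\equiv0$ on the row. By induction on $h$, the row of $W$ at time $s+h$ is in state $0$ on $[a+2h,b-2h]$ and in state $2$ elsewhere.

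Fix $N>L$. The link $A_N$ is nonzero, since it contains a copy of the seed in $[N,2N-1]$. Let $t$ be a large power of $2$, and let $V$ be the void of $\lb$ with top row $[1,t-1]\times\{t\}$. The interval $[L+1,t-1]$ is a maximal interval of $0$s of $\lambda_t$. By Lemma \ref{link}, $\lambda_{t-N}$ does not vanish identically on $[L+1-N,t-1+N]$. So $[L+1,t-1]\times\{t\}$ is a row of a void $W$ of $\lambda$ whose top row is at a time in $(t-N,t]$. The corners of $W$ thus stay within a bounded distance of those of $V$ as $t\to\infty$. By the first paragraph, $V$ contains squares of $0$s and squares of $2$s whose sides tend to infinity with $t$. Lemma \ref{two-phases} completes the proof.
\end{proof}

\section*{Open problems}

\begin{enumerate}
\item[(i)] Does \eqref{decay} hold for $K=\{00110\}$? The bounds of Lemma \ref{merging}, adapted to this case, are not strong enough to decide. A positive answer would show that any one forgotten crossing forces an empty-compliant rule to replicate with high probability.
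\item[(ii)] Is there a reflection-symmetric, empty-compliant web CA for which a uniformly random binary seed is a replicator with probability tending to $0$? For \textit{Flip}, we have shown only that this probability is at most $1/2$.
\end{enumerate}

\end{document}
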